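\documentclass[aps,amssymb,amsmath,eqsecnum,nofootinbib]{revtex4}
\begin{document}

\title{All-order gauge invariant measure of a tidally deformed black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of the event horizon generators has been proposed as a second order gauge invariant measure of the tidal deformation of a Schwarzschild black hole. Here it is obtained without a background spacetime. For a smooth, nondegenerate vacuum horizon that settles down, the shape, rotation one-form and surface gravity of the cross sections are shown to determine the expansion exactly. If the shape and the one-form change at a small rate, the expansion is the limit of a geometrically convergent sequence of linear problems. The deformation and the spin need not be small, and no symmetry is assumed. For slow tides of arbitrary strength, the leading dissipation follows from the stationary horizon geometries alone, in closed form when they are axisymmetric. The slow heating of a Schwarzschild black hole by electric tides is calculated through fourth order in the tidal field. The fourth order term is the first that no redefinition of the tidal moments can remove.
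\end{abstract}
\maketitle

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Lie}{{\cal L}}

\section{Introduction and Motivation}

A black hole in a compact binary is deformed and heated by its companion, and the heating affects the emitted gravitational waves. These effects must be described by quantities that do not depend on the coordinates. The static Love numbers are of limited use for this purpose. For a Schwarzschild black hole they vanish at linear \cite{Love} and quadratic \cite{Iteanu} order, and a nonzero value has been reported only at cubic order \cite{Bucciotti}.

The horizon offers a more direct measure. Vega, Poisson and Massey \cite{Vega} showed that its intrinsic geometry is gauge invariant at first order. Ahmadi \cite{Ahmadi} observed that the expansion $\Theta$ of the generators, which vanishes at first order, is gauge invariant at second order, and proposed a formula for it in terms of the master functions on the horizon. Bonetto, Pound and Sam \cite{Bonetto} later gave a complete second order theory of the Schwarzschild horizon; see also \cite{Fu}. Recently Seraj \cite{Seraj} expanded the charges of a perturbed Kerr horizon through second order and their fluxes through third order. For slow tides, Poisson and Vlasov \cite{PV} obtained a heating law that is quadratic in the tidal moments. The relation between the flux and the deformed geometry is understood in linear theory \cite{linear}.

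All of these results stop at a fixed order in the deformation. Exact solutions describe large deformations \cite{GH}, but they are stationary and do not dissipate. The area laws for dynamical and slowly evolving horizons \cite{DH} hold far from the Kerr geometry, but they take the shear as an input. In this paper we calculate the shear and the expansion of an arbitrarily deformed horizon from the history of its geometry. We assume that i) the vacuum equations hold on the horizon, ii) the horizon is smooth, with spherical sections, bounded geometry and positive surface gravity, and iii) it eventually settles down.

The difficulty is that a sequence of shapes does not tell us which point of one section lies on the same generator as a given point of the next. We recover this information from Damour's equation \cite{Damour}, read as an elliptic equation for the velocity of the generators. It can be solved for any spin because the rotation one-form drops out of the energy identity. The same cancellation was used in \cite{Seraj} to show that the averaged first order shear of a Kerr horizon vanishes. The new results are the nonlinear reconstruction, its convergence, and the strong field and fourth order formulas that follow from it.

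Section II introduces the horizon data and an exactly invariant form of the expansion. Section III constructs the expansion to all orders. Section IV treats slow tides of arbitrary strength, and section V contains our conclusions. We set $G=c=1$.

\section{Gauge invariant description of the horizon}

Let $H\simeq\mathbb R\times S^2$ be the horizon, with coordinates $(v,x^A)$ and null generator $k=\partial_v+V^A\partial_A$. The sections $v={\rm const}$ have metric $\gamma_{AB}$, connection $D_A$ and area $\cal A$. If $l^\alpha$ is their other null normal, with $l_\alpha k^\alpha=-1$, the surface gravity and the rotation one-form are $\kappa=-l_\alpha k^\alpha{}_{;\beta}k^\beta$ and $\omega_A=-l_\alpha k^\alpha{}_{;\beta}e^\beta_A$. The definition of the shear and expansion, and the vacuum Raychaudhuri and Damour equations, read \cite{Damour,GJ}
\bea
(\partial_v+\Lie_V)\gamma_{AB}&=&2\sigma_{AB}+\Theta\gamma_{AB},\label{kin}\\
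(\kappa-\partial_v-\Lie_V)\Theta&=&|\sigma|^2+\tfrac12\Theta^2,\label{ray}\\
(\partial_v+\Lie_V+\Theta)\omega_A&=&D_A(\kappa+\tfrac12\Theta)-D_B\sigma^B{}_A,\label{dam}
\eea
where $|\sigma|^2=\sigma^A{}_B\sigma^B{}_A$. These equations are exact, and they are the only field equations we use.

\subsection*{Horizon data}

By uniformization we may choose the angular coordinates so that
\be
\gamma_{AB}=\frac{\cal A}{4\pi}\,\rho\,\Omega_{AB},\qquad \oint\rho\,d\Omega=4\pi,\qquad\oint\rho\,n^a d\Omega=0 .
\ee
Here $\Omega_{AB}$ is the unit round metric and $n^a$ is the unit radial vector. The last condition fixes the coordinates of each section up to a rotation \cite{round}. Let $\xi_a$ be the three rotational Killing fields of $\Omega_{AB}$, orthonormal in $L^2$. A time dependent rotation adds a combination of the $\xi_a$ to $V$. By solving an ordinary differential equation on $SO(3)$ we can therefore impose
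\be
\oint V\cdot\xi_a\,d\Omega=0 .\label{frame}
\ee
This is the frame that turns with the mean rotation of the black hole. Only a constant rotation remains free.

We call $(\rho,\omega,\kappa)$, expressed in these coordinates, the \emph{horizon data}. They are defined by the horizon and its slicing, with no reference to a background. The multipoles of $\rho$ and $d\omega$ play the part of the even and odd parity master functions.

From now on $\nabla$ is the connection of $\Omega_{AB}$, an overdot means $\partial_v$, and $\av{F}=(4\pi)^{-1}\oint F\rho\,d\Omega$ is the area average. We write $\|\cdot\|_s$ for the Sobolev norm $H^s$ on the unit sphere and $\|\cdot\|_{s,\infty}$ for its supremum over $v$. Recall that $H^2$ and $H^3$ are algebras and that $\sup|F|\le C\|F\|_2$. All fields are smooth, and our assumptions take the following form.
\begin{itemize}
\item[(A)] The data and each of their angular derivatives are bounded on $H$, and $\rho\ge\rho_0>0$, $\kappa\ge\kappa_0>0$.
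\item[(B)] $\|\dot\rho\|_3+\|\dot\omega\|_3+\|\Theta\|_3\to0$ as $v\to\infty$.
\end{itemize}
Constants denoted by $C$ depend only on the bounds in (A). Our expansion parameter is the rate of change of the data, namely any positive number $\eta$ with
\be
\|\dot\rho\|_{3,\infty}+\|\dot\omega\|_{3,\infty}\le\eta .
\ee
It is small for a weak, fully dynamical tide on a nonextremal Kerr black hole. It is also small for a slow tide of any strength.

Examples of the second kind are easy to construct. Take any smooth path of metrics $\gamma_\tau$ with a common area element, constant outside $0\le\tau\le1$. In comoving coordinates let $\gamma$ be conformal to $\gamma_{\epsilon v}$, and let $\kappa$ be constant. Equations (\ref{ray}) and (\ref{dam}) are then ordinary differential equations. For small $\epsilon$, integration backward from a stationary state gives $\Theta=O(\epsilon^2)$ and $\eta=O(\epsilon)$. Any finite stretch of such a solution is a null hypersurface of a vacuum spacetime \cite{char}.

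\subsection*{The invariant measure}

Beyond second order, $\Theta$ depends on the normalization of $k$ and hence on the slicing. This dependence can be removed exactly. Since $\kappa\ge\kappa_0$, each generator has finite affine length toward the past. Let $\lambda$ be an affine parameter that vanishes at the past end. The vector $\lambda\partial_\lambda$ does not depend on the scale of $\lambda$. Its expansion
\be
\vartheta=N\Theta,\qquad N=\lambda/k(\lambda),
\ee
is therefore a scalar on $H$ that is independent of the coordinates and of the slicing. The same combination occurs in the dynamical entropy of \cite{HWZ}. From $k(k(\lambda))=\kappa\,k(\lambda)$ we find $0<N\le1/\kappa_0$ and
\be
(\kappa+\partial_v+V\cdot\nabla)N=1 .\label{lapse}
\ee
For the Schwarzschild solution $N=4M$, so at second order $\vartheta$ is $4M$ times the measure of \cite{Ahmadi}. The infinite past is needed only to define $N$. Everything proved below about $\Theta$ also holds on a half line $v\ge v_0$.

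\section{Tidally deformed black hole to all orders}

For a vector field $Y$ on the sphere, let
\be
S(Y)^A{}_B=\tfrac12\left(\nabla^AY_B+\nabla_BY^A-\delta^A_B\,\nabla\cdot Y\right).
\ee
The tracefree part of (\ref{kin}) is $\sigma^A{}_B=S(V)^A{}_B$. Its trace gives $\dot{\cal A}/{\cal A}=\av\Theta$ and
\be
\nabla\cdot(\rho V)=-\dot\rho+\rho\left(\Theta-\av\Theta\right).\label{cont}
\ee
Now contract (\ref{dam}) with a field $Z$ that preserves the area element, $\nabla\cdot(\rho Z)=0$, and average. Gradients drop out, including the one in $\Lie_V\omega=d\omega(V,\cdot)+d(\omega(V))$. After an integration by parts we obtain
\be
b(V,Z):=\av{S(V)\cdot S(Z)}-\av{d\omega(V,Z)}=\av{(\dot\omega+\Theta\omega)(Z)} .\label{weak}
\ee
We shall solve (\ref{cont}) and (\ref{weak}) for $V$, and (\ref{ray}) for $\Theta$.

\subsection*{Velocity of the generators}

Let $\cal Z$ be the space of $H^1$ vector fields that satisfy $\nabla\cdot(\rho Z)=0$ and (\ref{frame}). Given a function $g$ with zero integral and a one-form $F$, consider the linear problem
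\be
\nabla\cdot(\rho W)=g,\qquad\oint W\cdot\xi_a\,d\Omega=0,\qquad b(W,Z)=\av{F(Z)}\quad\hbox{for all }Z\in{\cal Z}.\label{stokes}
\ee
We claim that it has exactly one solution, and that
\be
\|W\|_{s+1}\le C\left(\|g\|_s+\|F\|_s\right),\qquad s=0,1,2,3 .\label{ell}
\ee

First solve $\nabla\cdot(\rho\nabla p)=g$, which gives $\|\nabla p\|_{s+1}\le C\|g\|_s$. A gradient is orthogonal to the $\xi_a$, so the remaining unknown $Y=W-\nabla p$ lies in $\cal Z$. Since $d\omega$ is antisymmetric,
\be
b(Y,Y)=\av{|S(Y)|^2},\label{energy}
\ee
however large $\omega$ may be.

To see that (\ref{energy}) controls $Y$, expand $Y$ in vector harmonics. By (\ref{frame}), $Y=Y_\perp+\nabla(c_an^a)$, where $Y_\perp$ contains only $\ell\ge2$. A harmonic $Y_\ell$ of either parity obeys
\be
\oint|S(Y_\ell)|^2d\Omega=\tfrac12(\ell-1)(\ell+2)\oint|Y_\ell|^2d\Omega,\label{harm}
\ee
and $S$ maps distinct harmonics to orthogonal tensors. Thus $\|Y_\perp\|_1\le C\|S(Y)\|_0$. Multiplying $\nabla\cdot(\rho Y)=0$ by $c_an^a$ and integrating gives
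\be
\oint\rho\,|\nabla(c_an^a)|^2d\Omega=-\oint\rho\,Y_\perp\cdot\nabla(c_an^a)\,d\Omega,
\ee
so $|c|\le C\|Y_\perp\|_0$. Hence $\|Y\|_1^2\le C\,b(Y,Y)$ on $\cal Z$. The Lax--Milgram theorem now gives existence, uniqueness and (\ref{ell}) for $s=0$.

For higher $s$, define $Z_a=\xi_a-\nabla p_a$, with $p_a$ chosen so that $\nabla\cdot(\rho Z_a)=0$. Any area preserving $Z$ differs from an element of $\cal Z$ by $\sum_aZ_a\oint Z\cdot\xi_a\,d\Omega$. For all such $Z$, therefore,
\be
b(W,Z)-\av{F(Z)}=\sum_a\Lambda_a\oint Z\cdot\xi_a\,d\Omega,\qquad\Lambda_a=b(W,Z_a)-\av{F(Z_a)},\label{mult}
\ee
and the numbers $\Lambda_a$ are bounded by the estimate for $s=0$. Write $\rho Y=*\nabla h$, where $*$ is the rotation by a right angle, and do the same for $Z$. Then (\ref{mult}) is a scalar elliptic equation for $h$, with principal part proportional to $\rho^{-1}\nabla^4h$. Its source contains at most three derivatives of $\nabla p$ and one derivative of $F$, so it is bounded in $H^{s-2}$. Elliptic regularity bounds $h$ in $H^{s+2}$, which proves (\ref{ell}).

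The equations for $(p,h,\Lambda_a)$, with $p$ and $h$ of zero mean, form an invertible linear map between fixed Sobolev spaces. Hence the solution also depends smoothly on $\rho$ and $\omega$.

For a function $u$, let ${\cal V}[u]$ be the solution of (\ref{stokes}) with
\be
g=-\dot\rho+\rho\left(u-\av u\right),\qquad F=\dot\omega+u\,\omega .
\ee
Equations (\ref{frame}), (\ref{cont}) and (\ref{weak}) show that the true velocity is $V={\cal V}[\Theta]$. From (\ref{ell}),
\be
\|{\cal V}[u]\|_4\le C\left(\|\dot\rho\|_3+\|\dot\omega\|_3+\|u\|_3\right),\qquad
\|{\cal V}[u]-{\cal V}[\bar u]\|_{s+1}\le C\|u-\bar u\|_s .\label{Vest}
\ee

\subsection*{Teleological solution}

The second linear problem is the transport equation $(\kappa-\partial_v-W\cdot\nabla)u=Q$, with $Q$ bounded. Its only solution that is bounded toward the future is
\be
u(v,x)=\int_v^\infty\exp\left(-\int_v^{v'}\kappa\,dv''\right)Q\,dv'=:{\cal T}_W[Q],
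\ee
where both integrals follow the flow line of $W$ through $(v,x)$. There is a constant $c_0>0$, depending only on (A), such that
\be
\|W\|_{4,\infty}\le c_0\quad\Longrightarrow\quad\|{\cal T}_W[Q]\|_{s,\infty}\le C\|Q\|_{s,\infty},\qquad s=2,3 .\label{tra}
\ee

To prove this, set $P^2=\sum_{j\le s}\beta^{2j}\|\nabla^ju\|_0^2$ with $0<\beta<1$. Apply $\nabla^j$ to the equation, multiply by $\beta^{2j}\nabla^ju$, integrate and sum over $j$. A term in which $\kappa$ is differentiated has fewer than $j$ derivatives on $u$, and contributes at most $C\beta P^2$. The highest transport term is integrated by parts. It and the commutators with $W\cdot\nabla$ contribute at most $C_\beta\|W\|_4P^2$. Thus
\be
-P\dot P+\left(\kappa_0-C\beta-C_\beta\|W\|_4\right)P^2\le CP\|Q\|_s .
\ee
Choose first $\beta$ and then $c_0$ so that the bracket exceeds $\kappa_0/2$. The solution that vanishes at $v=T$ then obeys $P(v)\le C\int_v^Te^{-\kappa_0(v'-v)/2}\|Q\|_s\,dv'$, and the limit $T\to\infty$ gives (\ref{tra}).

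The proof shows that the suprema in (\ref{tra}) may be restricted to any future half line. With time reversed, it gives the same estimate for the bounded solution of $(\kappa+\partial_v+W\cdot\nabla)u=Q$.

\subsection*{The expansion scalar}

Starting from $\Theta_0=0$, define
\be
V_n={\cal V}[\Theta_n],\qquad
\Theta_{n+1}={\cal T}_{V_n}\!\left[\,|S(V_n)|^2+\tfrac12\Theta_n^2\,\right],\qquad
\vartheta_{n+1}=N_n\Theta_{n+1},\label{iter}
\ee
where $N_n$ is the bounded solution of (\ref{lapse}) with $V$ replaced by $V_n$. Each step is linear and uses only the horizon data.

\medskip
\noindent\textbf{Theorem 1.} \emph{(a) Two vacuum horizons that satisfy (A) and (B) and have the same data have the same $V$, $\sigma^A{}_B$, $\Theta$ and $\vartheta$. No smallness is required.}

\emph{(b) There are constants $\eta_0>0$ and $C<1/\eta_0$, depending only on the bounds in (A), such that every such horizon with $\eta\le\eta_0$ satisfies}
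\be
\sup_H\left(|\Theta-\Theta_n|+|\vartheta-\vartheta_n|\right)\le(C\eta)^{n+2},\qquad n\ge1 .\label{main}
\ee

\noindent\emph{Proof.} (a) Mark the second horizon with a bar and put $u=\Theta-\bar\Theta$. Subtracting the two Raychaudhuri equations gives
\be
(\kappa-\partial_v-\bar V\cdot\nabla)u=(V-\bar V)\cdot\nabla\Theta+S(V+\bar V)\cdot S(V-\bar V)+\tfrac12(\Theta+\bar\Theta)u .
\ee
By (\ref{Vest}), $\|V-\bar V\|_1\le C\|u\|_0$. Multiplying by $u$ and integrating, we find
\be
\frac{d}{dv}\|u\|_0^2\ge2\left(\kappa_0-m(v)\right)\|u\|_0^2,\qquad
m=C\left(\|V\|_4+\|\bar V\|_4+\|\Theta\|_3+\|\bar\Theta\|_3\right).
\ee
The function $m$ is continuous, and it tends to zero by (B) and (\ref{Vest}). If $u$ were nonzero at some time, it would grow exponentially at late times, contrary to (B). So $u=0$. Then $V=\bar V$, and the shears and the functions $N$ agree as well.

(b) We first bound the exact solution. The function $y(v)=\sup_{v'\ge v}\|\Theta(v')\|_3$ is continuous and tends to zero. If $y(v)\le\eta$, then $\|V\|_4\le C\eta\le c_0$ on $[v,\infty)$. Equations (\ref{ray}) and (\ref{tra}) then give $y(v)\le C\eta^2\le\eta/2$, provided $\eta_0$ is small. Hence $y$ never reaches $\eta$, and
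\be
\|\Theta\|_{3,\infty}\le C\eta^2,\qquad\|V\|_{4,\infty}\le C\eta .\label{apriori}
\ee
The same two estimates show that $\|\Theta_n\|_{3,\infty}\le\eta$ implies $\|\Theta_{n+1}\|_{3,\infty}\le C\eta^2\le\eta$. So (\ref{apriori}) also holds for all $\Theta_n$ and $V_n$, with a constant independent of $n$.

The errors $e_n=\Theta-\Theta_n$ obey
\be
(\kappa-\partial_v-V_n\cdot\nabla)e_{n+1}=(V-V_n)\cdot\nabla\Theta+S(V+V_n)\cdot S(V-V_n)+\tfrac12(\Theta+\Theta_n)e_n .
\ee
Since $\|V-V_n\|_3\le C\|e_n\|_2$, the right side is at most $C\eta\|e_n\|_2$ in $H^2$. By (\ref{tra}), $\|e_{n+1}\|_{2,\infty}\le C\eta\|e_n\|_{2,\infty}$. Together with $\|e_0\|_{2,\infty}\le C\eta^2$, this proves the estimate for $\Theta$.

Finally, $\|N\|_{3,\infty}\le C$, and $(\kappa+\partial_v+V_n\cdot\nabla)(N-N_n)=(V_n-V)\cdot\nabla N$. Thus $\|N-N_n\|_{2,\infty}\le C\|e_n\|_{2,\infty}$. The estimate for $\vartheta$ follows from $\vartheta-\vartheta_{n+1}=Ne_{n+1}+(N-N_n)\Theta_{n+1}$, after enlarging $C$ and reducing $\eta_0$. $\square$
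\medskip

The bound (\ref{main}) is uniform in time, even if the generators drift far from their initial positions. For a perturbation of amplitude $\delta$ of a stationary black hole, $\eta=O(\delta)$, and $\Theta_n$ is correct through order $\delta^{n+1}$.

It is useful to compare the lowest order with \cite{Ahmadi}. On a Schwarzschild horizon the first order shear is $\sigma_{AB}=M\sum(\dot\Psi_{\rm even}Y_{AB}+\dot\Psi_{\rm odd}X_{AB})$, in terms of the master functions and tensor harmonics of \cite{Vega}. Since $S(V_0)=\sigma+O(\eta^2)$, the first iterate gives
\be
\Theta=\frac1{16M^2}\int_v^\infty e^{-(v'-v)/4M}\left|\sum_{\ell m}\left(\dot\Psi_{\rm even}Y_{AB}+\dot\Psi_{\rm odd}X_{AB}\right)\right|_\Omega^2dv'+O(\delta^3).\label{second}
\ee
This is the familiar result of Hawking and Hartle \cite{HH}. It differs from the expression $-\frac18\dot p_{AB}p^{AB}$ proposed in \cite{Ahmadi}, where $p_{AB}$ is the metric perturbation. That expression is a total time derivative and takes both signs when a tide is switched on and off. Equation (\ref{ray}) and (B) force $\Theta\ge0$, so it must be replaced by (\ref{second}).

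\section{Horizon geometry in a strong, slow tide}

Consider a family of horizons satisfying (A) uniformly, and (B). Suppose that the data are smooth functions, with bounded derivatives, of $x^A$, of $\epsilon\ge0$ and of the slow time $\tau=\epsilon v$. Then $\eta=O(\epsilon)$. By (\ref{apriori}) the fractional change of the area is $O(\epsilon)$ in a finite interval of $\tau$, which is the adiabatic invariance discussed in \cite{Bekenstein}.

In this section $(\gamma,\omega,\kappa)$ are the fields at $\epsilon=0$, with the area fixed at $16\pi M^2$, and a prime means $\partial_\tau$. They describe the stationary horizons through which the black hole passes, which may be far from any Kerr horizon.

\medskip
\noindent\textbf{Theorem 2.} \emph{The function $\kappa$ depends only on $\tau$. At each $\tau$ there is exactly one tensor $\hat\sigma$ that satisfies}
\be
2\hat\sigma_{AB}=(\partial_\tau+\Lie_X)\gamma_{AB},\qquad\hat\sigma^A{}_A=0,\qquad(\partial_\tau+\Lie_X)\,d\omega=-d\left(D_B\hat\sigma^B{}_A\,dx^A\right)\label{slow}
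\ee
\emph{for some vector field $X$. Uniformly on the horizon,}
\be
\Theta=\epsilon^2\,\frac{|\hat\sigma|^2}{\kappa}+O(\epsilon^3),\qquad\vartheta=\epsilon^2\,\frac{|\hat\sigma|^2}{\kappa^2}+O(\epsilon^3).\label{slowT}
\ee

\noindent\emph{Proof.} We have $V_0=\epsilon X_\epsilon$, where $X_\epsilon$ solves (\ref{stokes}) with the $\tau$ derivatives of the data as sources. It is smooth in $\tau$ and $\epsilon$, with bounded derivatives. Let $X$ be its value at $\epsilon=0$, and put $\hat\sigma=S(X)$. By (\ref{Vest}) and (\ref{apriori}), $V=\epsilon X+O(\epsilon^2)$ in $H^4$ and $\Theta=O(\epsilon^2)$ in $H^3$.

At order $\epsilon^0$, equation (\ref{dam}) gives $D_A\kappa=0$. At order $\epsilon$, equation (\ref{kin}) and the curl of (\ref{dam}) give (\ref{slow}). The difference $Y$ of two solutions $X$ preserves the area element and satisfies $b(Y,Y)=0$. By (\ref{energy}) it is a Killing field, so $\hat\sigma$ is unique.

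The function $\epsilon^2|\hat\sigma|^2/\kappa$ satisfies the transport equation for $\Theta_1$ up to $O(\epsilon^3)$ in $H^2$. Likewise $1/\kappa$ satisfies (\ref{lapse}) up to $O(\epsilon)$. Now (\ref{slowT}) follows from (\ref{tra}) and (\ref{main}). $\square$
\medskip

The heating rate at order $\epsilon^2$ is therefore
\be
\frac{\kappa}{8\pi}\dot{\cal A}=2M^2\epsilon^2\av{|\hat\sigma|^2}.\label{heat}
\ee
It is exact in the strength of the tide, and no time dependent solution of the Einstein equations is needed to evaluate it.

The system (\ref{slow}) keeps its form under $\tau$ dependent changes of the angular coordinates, which only shift $X$. We may thus solve it in any convenient coordinates. For static horizons $d\omega=0$, and the last equation says that $\hat\sigma$ is orthogonal to the shear of every area preserving flow. In that case $X$ minimizes $\av{|\hat\sigma|^2}$ subject to the first two equations. This is Helmholtz's principle for slow viscous flow. A principle of minimum entropy production for horizons goes back to Damour \cite{Damour}.

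\subsection*{Axisymmetric tides}

An axisymmetric section can be written as \cite{AEPV}
\be
\gamma=4M^2\left(\frac{d\zeta^2}{f}+f\,d\phi^2\right),\qquad-1\le\zeta\le1 .
\ee
Let $\omega$ be axisymmetric as well, and define the twist potential $\chi=2\int_{-1}^\zeta\omega_\phi\,d\zeta$. By averaging over $\phi$ we may take $X$ to be axisymmetric. The area element does not depend on $\tau$ or $\zeta$, so the trace condition and regularity at the poles give $X^\zeta=0$. Hence $\hat\sigma^\phi{}_\phi=-\hat\sigma^\zeta{}_\zeta=f'/2f$.

Since $\Lie_Xd\omega=0$, the last equation in (\ref{slow}) says that $\omega_\phi'+\partial_\zeta\hat\sigma^\zeta{}_\phi$ is independent of $\zeta$. It is the $\phi$ component of a regular one-form, so it vanishes. Thus $\hat\sigma^\zeta{}_\phi=-\chi'/2$ and $\hat\sigma^\phi{}_\zeta=-\chi'/2f^2$. Regularity at $\zeta=1$ requires $\chi'=0$ there, which is the conservation of angular momentum. We obtain
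\be
\Theta=\frac{\dot f^2+\dot\chi^2}{2\kappa f^2}+O(\epsilon^3),\label{axi}
\ee
with derivatives taken at fixed $\zeta$. This holds for any distortion and any nondegenerate spin. The expansion is proportional to the squared speed of the Ernst potential $f+i\chi$ in the hyperbolic plane.

For the static black holes of Geroch and Hartle \cite{GH}, $\chi=0$ and $f=(1-\zeta^2)e^{-2(U-u_0)}$. Here $U(\zeta)$ is the external Weyl potential on the horizon, and $u_0$ is its common value at the two poles. Equation (\ref{axi}) becomes
\be
\Theta=\frac2\kappa\,(\dot U-\dot u_0)^2+O(\epsilon^3).\label{weyl}
\ee
The heating is thus exactly quadratic in the Weyl potential, however strong the tide. We now show that no such statement holds without axisymmetry.

\subsection*{Tidal heating at fourth order}

Let the deformation have a small amplitude $\delta$, and write
\be
\gamma_{AB}=4M^2\,\Omega_{AC}\,(e^q)^C{}_B ,\label{expq}
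\ee
where $q$ is symmetric, tracefree and of even parity. This form can be reached to any finite order in $\delta$: at each order an even parity change of coordinates removes the trace, and an odd parity change removes the odd part. The harmonic coefficients of $q$ define the electric tidal moments at the nonlinear level.

We let $q$ range over a finite dimensional space, with $q,q'=O(\delta)$. We take the tide to be electric, by which we mean that $d\omega$ has only an $\ell=1$ part (the spin), of size at most $O(\delta)$. The area element of (\ref{expq}) is round, so $\nabla\cdot X=0$. We rotate the coordinates so that $X$ has no $\ell=1$ part.

In matrix notation $\hat\sigma=\hat\sigma_0+S_\gamma(X)$, where $\hat\sigma_0=\frac12e^{-q}(e^q)'$ and, for divergence free $Z$,
\be
S_\gamma(Z)=\tfrac12\gamma^{-1}\Lie_Z\gamma=e^{-q}S(Z)e^q+\tfrac12e^{-q}\Lie_Ze^q .
\ee
Define $a(X,Z)=\av{\tr S_\gamma(X)S_\gamma(Z)}$ and $\mu(Z)=\av{\tr\hat\sigma_0S_\gamma(Z)}$. If $Z$ has odd parity and contains only $\ell\ge2$, then $\av{\omega'(Z)}=0$, and the weak form of (\ref{slow}) is
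\be
a(X,Z)+\mu(Z)=\av{d\omega(X,Z)} .\label{aX}
\ee
Taking $Z=X$ gives $\mu(X)=-a(X,X)$, and therefore
\be
\av{|\hat\sigma|^2}=\av{\tr\hat\sigma_0^2}-a(X,X).
\ee

For the first term we use $e^{q/2}\hat\sigma_0e^{-q/2}=\frac12\left(q'+\frac1{24}[q,[q,q']]\right)+O(\delta^5)$. For the second we expand $\mu$. Its linear part vanishes, because $q'$ and $S(Z)$ have opposite parity. The trace of a product of three symmetric tracefree $2\times2$ matrices is zero, so the commutators in its quadratic part vanish too. What remains is
\be
\mu(Z)=\mu_2(Z)+O(\delta^3)\|Z\|_1,\qquad\mu_2(Z)=\tfrac14\av{\tr q'\Lie_Zq}.
\ee
Here $q$ is differentiated as a mixed tensor. An integration by parts shows that $\mu_2$ is antisymmetric in $q$ and $q'$.

The form $a$ differs by $O(\delta)$ from $\av{S(X)\cdot S(Z)}$, which is coercive on $\ell\ge2$ by (\ref{harm}). Let $Z_{\ell m}$ be real orthogonal vector harmonics of odd parity. Then (\ref{aX}) gives, in $H^1$,
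\be
X=-\sum_{\ell\ge2,m}\frac{\mu_2(Z_{\ell m})}{\av{|S(Z_{\ell m})|^2}}\,Z_{\ell m}+O(\delta^3).\label{drift}
\ee
With $|T|^2=\tr TT^{\rm t}$ for matrices in a round orthonormal frame, the result for arbitrary multipoles is
\be
\av{|\hat\sigma|^2}=\frac14\av{|q'|^2}+\frac1{48}\av{|[q,q']|^2}-\sum_{\ell\ge2,m}\frac{\mu_2(Z_{\ell m})^2}{\av{|S(Z_{\ell m})|^2}}+O(\delta^5).\label{fourth}
\ee
There is no cubic term.

\subsection*{Quadrupole tides}

For a symmetric tracefree $3\times3$ matrix $E$, let $q[E]$ be the tracefree part of its projection on the sphere. Then $\av{|q[E]|^2}=\frac25|E|^2$. For $q=q[E]$, the quartic part of (\ref{fourth}) is a rotation invariant quadratic form in $E\wedge E'$. This product contains only $\ell=1$ and $\ell=3$. So only $\ell=3$ contributes to the sum, and the form is a combination of the two invariants
\be
I_1=|E|^2|E'|^2-(\tr EE')^2,\qquad I_2=|[E,E']|^2 .
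\ee
Two examples fix the coefficients.

Put $\zeta=\cos\theta$ and $w=q_{\hat\theta\hat\theta}+iq_{\hat\theta\hat\phi}$. The matrices $E_1=e_ze_z-\frac13{\bf 1}$, $E_2=e_xe_x-e_ye_y$ and $E_3=e_xe_y+e_ye_x$ give tensors $q_i=q[E_i]$ with
\be
w_1=\tfrac12(1-\zeta^2),\quad
w_2=\tfrac12(1+\zeta^2)\cos2\phi-i\zeta\sin2\phi,\quad
w_3=\tfrac12(1+\zeta^2)\sin2\phi+i\zeta\cos2\phi ,
\ee
and $|[q_i,q_j]|^2=8({\rm Im}\,\bar w_iw_j)^2$. Write $Z=(\partial_\phi h)\partial_\zeta-(\partial_\zeta h)\partial_\phi$, so that $\av{|S(Z)|^2}=60\av{h^2}$ for $\ell=3$. Reflection symmetry leaves a single harmonic $h$ for the pair $(E_1,E_2)$. Axisymmetry of $E_2\wedge E_3$ does the same for $(E_2,E_3)$. Direct evaluation gives
\be
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
(E,E')&(E_1,E_2)&(E_2,E_3)\\ \hline
(I_1,I_2)&(4/3,\,0)&(4,\,8)\\
{\rm Im}\,\bar ww'&-\frac12\zeta(1-\zeta^2)\sin2\phi&\frac12\zeta(1+\zeta^2)\\
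\frac1{48}\av{|[q,q']|^2}&1/630&23/630\\
h&\zeta(1-\zeta^2)\sin2\phi&\zeta-\frac53\zeta^3\\
\av{|S(Z)|^2}&16/7&80/21\\
\oint\frac{d\phi}{2\pi}\tr q'\Lie_Zq&-2\zeta^2(1-\zeta^2)(3-\zeta^2)&10\zeta^2(1-\zeta^4)-\frac12(5\zeta^2-1)(1+6\zeta^2+\zeta^4)\\
\mu_2(Z)&-6/35&-6/35\\
\mu_2(Z)^2/\av{|S(Z)|^2}&9/700&27/3500\\ \hline
\hbox{quartic term}&-71/6300&907/31500
\end{array}\label{table}
\ee
As a check, the $\ell=3$ part carries all of $I_1$ in the first case and one fifth of it in the second. The entries $9/700$ and $27/3500$ are indeed in the ratio of $4/3$ to $4/5$. The quartic term is therefore $-\frac{71}{8400}I_1+\frac{493}{63000}I_2$.

It remains to normalize $E$. An axisymmetric tidal field ${\cal E}_{ab}$ has $U-u_0=-\frac12M^2{\cal E}_{zz}(1-\zeta^2)$ at linear order. Since $q_{\hat\theta\hat\theta}=2(U-u_0)$, this gives $E=-\frac43M^2{\cal E}$. We adopt this relation as the definition of ${\cal E}_{ab}$ at the nonlinear level. Equation (\ref{heat}) becomes
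\be
\frac{\kappa}{8\pi}\dot{\cal A}=\frac{16}{45}M^6\left\{|\dot{\cal E}|^2-\frac{142}{945}M^4\left[|{\cal E}|^2|\dot{\cal E}|^2-(\tr{\cal E}\dot{\cal E})^2\right]+\frac{1972}{14175}M^4\,|[{\cal E},\dot{\cal E}]|^2\right\}+O(\epsilon^2\delta^5)+O(\epsilon^3).\label{quad}
\ee
The first term agrees with Eq.~(1.5) of \cite{PV}. The quartic terms are of order $(M/{\cal R})^{10}$, where $\cal R$ is the external radius of curvature, and lie beyond the accuracy of that formula.

The commutator term depends on our convention for the rotating frame, and it vanishes when the principal axes of the tide are fixed. The other quartic term has an invariant meaning. Consider static shapes that are symmetric under the three coordinate reflections. For these shapes $X$ can be averaged over the reflections, so it has no $\ell=1$ part and no convention is involved. By a \emph{choice of tidal moments} we mean a map $\Phi$ from these shapes to a real Hilbert space, smooth on finite dimensional families, whose linearization at the round sphere has dense range.

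\medskip
\noindent\textbf{Corollary.} \emph{There is a choice of tidal moments for which $\av{|\hat\sigma|^2}=\|\Phi'\|^2+O(\delta^4)$. There is none for which the error is $O(\delta^5)$.}
\medskip

\noindent\emph{Proof.} The first statement follows from (\ref{fourth}) with $\Phi=q/2$. For the second, let $q=\sum x^iq_i$ range over any finite dimensional space of symmetric shapes that contains $q_1$ and $q_2$. Write $\av{|\hat\sigma|^2}=G_{ij}(x)\,x^{i\prime}x^{j\prime}$, and suppose that $G_{ij}=\partial_i\Phi\cdot\partial_j\Phi+O(|x|^3)$.

By (\ref{fourth}) the first derivatives of $G_{ij}$ vanish at $x=0$. Hence $\partial_i\partial_j\Phi\cdot\partial_k\Phi=0$ there. The direction $k$ is arbitrary and the linearization has dense range, so $\partial_i\partial_j\Phi(0)=0$. It follows that, at $x=0$,
\be
\partial_2^2G_{11}+\partial_1^2G_{22}-2\partial_1\partial_2G_{12}=2\left(\|\partial_1\partial_2\Phi\|^2-\partial_1^2\Phi\cdot\partial_2^2\Phi\right)=0 .
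\ee
But by (\ref{table}) the quadratic part of $G$ on this plane is $-\frac{71}{6300}(x^1dx^2-x^2dx^1)^2$. The left side is therefore $-71/1050$, a contradiction. $\square$
\medskip

In geometric terms, the dissipation defines a Riemannian metric on the space of horizon shapes, and this metric is curved. Equation (\ref{fourth}) is an instance of O'Neill's formula for the curvature of a quotient \cite{ONeill}.

Its negative term comes from a physical motion of the generators. For a rotating tide ${\cal E}={\cal E}_0(E_2\cos2\psi+E_3\sin2\psi)$, equations (\ref{drift}) and (\ref{table}) give, at leading order,
\be
\frac{d\phi}{d\psi}=\frac4{25}M^4{\cal E}_0^2\left(5\cos^2\theta-1\right).
\ee
When $\psi$ has advanced by $\pi$ the shape is restored, but the generators have undergone a differential rotation. This second order effect is analogous to the geometric phase of a swimmer in a viscous fluid \cite{SW}.

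\section{Conclusion}

The main result of this paper is the iteration (\ref{iter}) together with the bound (\ref{main}). It extends the second order measure of \cite{Ahmadi} to an exactly invariant scalar and gives a convergent expansion for it. The small parameter is the rate at which the horizon changes, so rotating and strongly distorted black holes are included. For slow tides the leading term is given by (\ref{slowT}) to all orders in the tidal field, and by (\ref{axi}) in axisymmetry. For electric tides, (\ref{fourth}) and (\ref{quad}) contain the first nonlinear correction to the heating that survives every redefinition of the moments.

These formulas are written in terms of data on the horizon, as is the second order formula in terms of master functions. Relating the data to distant sources is a separate problem. For slow tides it requires only stationary solutions, and for static axisymmetric sources the answer is (\ref{weyl}). The moments in (\ref{quad}) are defined by the horizon geometry. An application to an inspiral would require matching them to the orbit, and also the terms with more time derivatives, which are larger there than the quartic ones. Horizons with caustics, extremal horizons and matter fluxes are outside our assumptions.

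\begin{thebibliography}{99}

\bibitem{Love}
T. Binnington and E. Poisson, Phys. Rev. D {\bf 80}, 084018 (2009); T. Damour and A. Nagar, Phys. Rev. D {\bf 80}, 084035 (2009).

\bibitem{Iteanu}
S. Iteanu, M. M. Riva, L. Santoni, N. Savi\'c and F. Vernizzi, arXiv:2410.03542.

\bibitem{Bucciotti}
B. Bucciotti, arXiv:2611.25059.

\bibitem{Vega}
I. Vega, E. Poisson and R. Massey, Class. Quantum Grav. {\bf 28}, 175006 (2011).

\bibitem{Ahmadi}
N. Ahmadi, \emph{Second order gauge invariant measure of a tidally deformed black hole}, arXiv:1201.4957.

\bibitem{Bonetto}
R. Bonetto, A. Pound and Z. Sam, Phys. Rev. D {\bf 105}, 024048 (2022), arXiv:2109.09514.

\bibitem{Fu}
W.-T. Fu, M.-F. Ji, Y.-S. Zhou and L.-M. Cao, arXiv:2606.16757.

\bibitem{Seraj}
A. Seraj, arXiv:2608.10093.

\bibitem{PV}
E. Poisson and I. Vlasov, Phys. Rev. D {\bf 81}, 024029 (2010), arXiv:0910.4311.

\bibitem{linear}
S. O'Sullivan and S. A. Hughes, arXiv:1407.6983; A. Ribes Metidieri, B. Bonga and B. Krishnan, arXiv:2501.08964.

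\bibitem{GH}
R. Geroch and J. B. Hartle, J. Math. Phys. {\bf 23}, 680 (1982).

\bibitem{DH}
A. Ashtekar and B. Krishnan, Living Rev. Relativity {\bf 7}, 10 (2004); I. Booth and S. Fairhurst, Phys. Rev. D {\bf 75}, 084019 (2007).

\bibitem{Damour}
T. Damour, in \emph{Proceedings of the Second Marcel Grossmann Meeting on General Relativity}, edited by R. Ruffini (North-Holland, Amsterdam, 1982); see also R. H. Price and K. S. Thorne, Phys. Rev. D {\bf 33}, 915 (1986).

\bibitem{GJ}
E. Gourgoulhon and J. L. Jaramillo, Phys. Rep. {\bf 423}, 159 (2006).

\bibitem{round}
M. Korzy\'nski, Class. Quantum Grav. {\bf 24}, 5935 (2007); A. Ashtekar, N. Khera, M. Kolanowski and J. Lewandowski, JHEP {\bf 01} (2022) 028.

\bibitem{char}
A. D. Rendall, Proc. R. Soc. London A {\bf 427}, 221 (1990); J. Luk, Int. Math. Res. Not. {\bf 2012}, 4625 (2012).

\bibitem{HWZ}
S. Hollands, R. M. Wald and V. G. Zhang, Phys. Rev. D {\bf 110}, 024070 (2024).

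\bibitem{HH}
S. W. Hawking and J. B. Hartle, Commun. Math. Phys. {\bf 27}, 283 (1972); for the master functions see E. Poisson, Phys. Rev. D {\bf 70}, 084044 (2004).

\bibitem{Bekenstein}
J. D. Bekenstein, arXiv:gr-qc/9805045.

\bibitem{AEPV}
A. Ashtekar, J. Engle, T. Pawlowski and C. Van Den Broeck, Class. Quantum Grav. {\bf 21}, 2549 (2004).

\bibitem{ONeill}
B. O'Neill, Michigan Math. J. {\bf 13}, 459 (1966).

\bibitem{SW}
A. Shapere and F. Wilczek, J. Fluid Mech. {\bf 198}, 557 (1989).

\end{thebibliography}
\end{document}
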